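# A short proof of the contraction theorem for Dirichlet aggregation, with its sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Dunson (2014) state that sparse Dirichlet priors give minimax posterior contraction for convex and linear aggregation. We give a short proof for both problems that uses no tests, sieves or covering numbers. It applies to the ordinary posterior, for every exponent γ > 1, and removes their eigenvalue condition on the design. The theorem as printed is false in some regimes, so we prove a corrected statement and show by counterexamples that each correction is needed.

## 1. Setting and results

We observe $Y_i=f_0(X_i)+\sigma\xi_i$ for $1\le i\le n$. The $\xi_i$ are independent standard normals, independent of the design, and $\sigma$ is known. Given functions $f_1,\dots,f_M$ with $2\le M\le e^n$, put $f_\lambda=\sum_j\lambda_jf_j$. Write $\|\cdot\|$ for the $L_2(Q)$ norm and $|\lambda|_1=\sum_j|\lambda_j|$.

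As in [YD], fix $\alpha>0$ and $\gamma>1$, and let
$$\mu\sim\mathrm{Dirichlet}(\rho,\dots,\rho),\qquad \rho=\alpha M^{-\gamma}.$$
The two problems and their priors $\Pi$ are as follows.

- **Convex aggregation (CA).** The $X_i$ are i.i.d. with law $Q$, $\|f_j\|_\infty\le\kappa$ for $j\ge1$, and $\|f_0\|\le B$. The parameter ranges over the simplex, and $\lambda=\mu$.
- **Linear aggregation (LA).** The $X_i$ are fixed with empirical measure $Q$, and $\|f_j\|\le\kappa$ for $j\ge1$. The parameter ranges over $\mathbb R^M$, and $\lambda_j=Az_j\mu_j$. Here $A\sim\mathrm{Gamma}(a_0,b_0)$, the $z_j$ are uniform signs, and $A,z_1,\dots,z_M,\mu$ are independent.

Let $f^*=f_{\lambda^*}$ minimize $\|f_\lambda-f_0\|$, where $\lambda^*$ has at most $s\ge1$ nonzero entries. The numbers $\alpha,\gamma,a_0,b_0,\sigma,\kappa,B$ are constants, and everything else may depend on $n$. We say that the posterior has *squared rate* $\psi$ if, for some constant $D$,
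$$E\,\Pi\big(\|f_\lambda-f^*\|^2\ge D\psi\mid\text{data}\big)\to0 .$$

The main theorem of [YD] (Theorem 3.1 for CA, Theorem 3.2 for LA) asserts the squared rates
$$\min\Big\{\frac Mn,\sqrt{\frac{\log(1+M/\sqrt n)}n}\Big\}\qquad\text{and}\qquad\frac{s\log(M/s)}n. \tag{1}$$
In LA, the first assertion assumes $|\lambda^*|_1\le B$ and a sparse eigenvalue condition, (B3).

Throughout, put
$$N=Mn,\qquad L=\log N .$$

**Theorem 1.** *In CA, with $\tau=\|f_0-f^*\|_\infty$, the posterior has squared rate*

- *(a) $\sqrt{L/n}$, with no further assumption;*
- *(b) $ML/n$, if $\tau\le B$;*
- *(c) $sL/n$, if $\tau^2\le\tau_0^2:=\dfrac{(\gamma-1)^2\sigma^4}{32\gamma(\sigma^2+\kappa^2)}$.*

*In LA, for arbitrary $f_0$ and without (B3), the posterior has squared rate*

- *(d) $(sL+|\lambda^*|_1)/n$;*
- *(e) $\sqrt{L/n}$, if $|\lambda^*|_1\le B$.*

For any fixed $\delta>0$, the rate $\sqrt{L/n}$ is of the order of the first rate in (1) when $M\ge n^{1/2+\delta}$. The rate $sL/n$ is of the order of the second when $M/s\ge N^\delta$. The condition in (c) holds for every $\gamma>1$ in a well-specified model, and for every bounded $f_0$ once $\gamma$ is large.

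The printed statement cannot be proved verbatim, because of the following result.

**Theorem 2.** *Let $\sigma=1$ and fix the hyperparameters of the prior.*

*(i) There are constants $M_0$ and $c_0>0$ such that, whenever $M\ge M_0$ and $2\le s\le M$, both CA and LA have instances with $f_0=f^*$, $\kappa=2$, $|\lambda^*|_1=1$ and*
$$E\,\Pi\Big(\|f_\lambda-f^*\|^2\le c_0\min\big\{sL/n,\sqrt{L/n}\big\}\ \Big|\ \text{data}\Big)\to0 .$$

*(ii) CA has an instance with $M=n$, $s=1$ and a fixed bounded $f_0$ for which $E\,\Pi(\|f_\lambda-f^*\|^2\le n^{-2/3}\mid\text{data})\to0$.*

*(iii) LA has an instance with $M=n$, $s=1$, $f_0=f^*$ and unbounded $|\lambda^*|_1$ for which $E\,\Pi(\|f_\lambda-f^*\|\le 1/2\mid\text{data})\to0$.*

By (i), for $s\ge2$ and $M\ge M_0$ the rates of Theorem 1 are the exact worst-case rates of these priors. For example, when $M\asymp n^{1/4}$ the squared rate is $M\log n/n$, not $M/n$. By (ii), part (c) needs a restriction on $\tau$. By (iii), part (d) must depend on the size of $\lambda^*$, which the proof in [YD] treats as a constant.

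I do not determine the best constant $\tau_0$, nor whether the $\log n$ can always be removed when $s=1$ and $M=n^{o(1)}$. The remark ending Section 2 removes it in CA down to polylogarithmic $M$.

### Previous work and what is new

The first rate in (1) is the minimax rate of Tsybakov [T]. The only earlier contraction argument for these priors that I know is that of [YD]. It follows Ghosal, Ghosh and van der Vaart [GGV] through five lemmas and a corollary. It uses stick-breaking, sieves, covering numbers, the misspecified tests of Kleijn and van der Vaart [KV], and a second testing argument to control $|\lambda|_1$.

Two steps of that argument account for (i) and (ii). The display (DA-PC) replaces the factor $\log(M/\epsilon)$ of their Lemma 5.1 by smaller factors. Also, the lower bound on the posterior denominator uses likelihood ratios against the true law, and these are exponentially small under misspecification.

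Gao, van der Vaart and Zhou [GVZ] obtain optimal aggregation rates with a different prior, which has exact zeros. Bhattacharya, Pati and Yang [BPY] avoid tests by raising the likelihood to a power below one, which changes the posterior.

Our proof keeps both the prior and the posterior. It uses Walker's idea of summing fractional powers of prior masses [W, WLP; see also Z, J]. That idea is normally applied to a cover by small convex sets. **We apply it to the partition by effective support.** On each part the Gaussian noise is controlled by one orthogonal projection, and the random design by Fubini's theorem. This argument, the corrected theorem and the counterexamples are the contributions of this paper.

## 2. Proof of Theorem 1

Rescale so that $\sigma=1$. Constants $C$ may change from line to line, and "whp" means with probability tending to one. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm. These are applied to a function through its values at $X_1,\dots,X_n$, so $|f_j|\le\kappa\sqrt n$ in both problems.

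Represent $\mu_j=G_j/\sum_kG_k$ with independent $G_j\sim\mathrm{Gamma}(\rho,1)$. In CA set $A=1$.

Put $g_\lambda=f_\lambda-f^*$ and $r=f_0-f^*$. Since $f^*$ is a projection onto a convex set, $Q(rg_\lambda)\le0$. The log-likelihood ratio of $\lambda$ to $\lambda^*$ is
$$\ell(\lambda)=\langle\xi+r,g_\lambda\rangle-\tfrac12|g_\lambda|^2 .$$
In LA we have $\langle r,g_\lambda\rangle=0$, so there we may and do assume $r=0$.

For any $c>0$, Bayes' formula gives
$$\Pi(\|g_\lambda\|^2\ge x\mid\text{data})\le e^{-cnx}\,\frac{I_c}{Z},\qquad I_c=\int e^{\ell(\lambda)+cn\|g_\lambda\|^2}d\Pi,\quad Z=\int e^{\ell}\,d\Pi. \tag{2}$$
Each rate in Theorem 1 has $n\psi\to\infty$. It therefore suffices to show that $\log I_c\le Cn\psi$ and $\log Z\ge-Cn\psi$ whp, for some constant $c>0$.

### 2.1 The denominator

**Lemma 3.** *For all data and every parameter $\lambda^\circ$ with at most $k\ge1$ nonzero entries,*
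$$\log Z\ge\ell(\lambda^\circ)-C\big(kL+|\lambda^\circ|_1+|Y-f_{\lambda^\circ}|/\sqrt n\big),$$
*where $C$ depends only on $\kappa$ and the hyperparameters.*

*Proof.* We may assume $k\le M$. Put $A^\circ=|\lambda^\circ|_1$ and $\mu^\circ_j=|\lambda_j^\circ|/A^\circ$, taking $\mu^\circ$ to be a vertex if $A^\circ=0$. Let $\delta=1/(N(1+A^\circ))$. The Gamma density gives
$$P(G_j\le\delta)\ge\frac{\delta^\rho e^{-\delta}}{\Gamma(1+\rho)},\qquad P(u\le G_j\le u+\delta)\ge\frac{\rho\,\delta^{1+\rho}}{2e^2\,\Gamma(2+\rho)}\quad(0<u\le1).$$
We have $M\rho\le\alpha$, $M\delta\le1$, $\rho\ge\alpha\delta^\gamma$ and $\log\Gamma(1+\rho)\le C\rho$. Hence, with probability at least $\delta^{Ck}$, every $G_j$ lies in $[\mu_j^\circ,\mu_j^\circ+\delta]$. On this event $|\mu-\mu^\circ|_1\le2M\delta$.

In LA, also require the correct signs on the support of $\lambda^\circ$, and $A\in[A^\circ,A^\circ+1/n]$. This has probability at least $2^{-k}e^{-C(L+A^\circ)}$. Since $k\log(1+A^\circ)\le k\log k+A^\circ$, in both problems
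$$\Pi(|\lambda-\lambda^\circ|_1\le3/n)\ge e^{-C(kL+A^\circ)}.$$
On this set, $h=f_\lambda-f_{\lambda^\circ}$ satisfies $|h|\le3\kappa/\sqrt n$. The identity $\ell(\lambda)=\ell(\lambda^\circ)+\langle Y-f_{\lambda^\circ},h\rangle-|h|^2/2$ finishes the proof. ∎

### 2.2 The numerator

We use one standard fact (cf. [HKZ]). Suppose $Ee^{\langle\zeta,u\rangle}\le e^{|u|^2/2}$ for all $u$, and let $P$ be an orthogonal projection of rank at most $d$. Then for $0\le t<1$, with $\chi$ an independent standard normal vector,
$$Ee^{t|P\zeta|^2/2}=Ee^{\sqrt t\langle\zeta,P\chi\rangle}\le Ee^{t|P\chi|^2/2}\le(1-t)^{-d/2}. \tag{3}$$

**Lemma 4.** *Fix $\theta\in(0,1)$ and put $c=\frac{1-\theta}{16(1+\kappa^2)}$. Suppose that $\tau=\|r\|_\infty$ satisfies $\tau^2\le\frac{c(1-\theta)}{2\theta}$. Let $p=\min\{1,2\rho L\}$ and $\Omega=\{|\xi|\le2\sqrt n\}$. Then for large $n$,*
$$E\big[I_c^\theta\,1_\Omega\big]\le CM\exp(CMp^\theta).$$

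*Proof.* **Step 1: partition by effective support.** Let $T(\lambda)=\{j:\mu_j>N^{-2}\max_k\mu_k\}$, and let $\pi_T=\Pi(T(\lambda)=T)$.

Given the index and value $x$ of the largest $G_j$, the others are independent Gamma variables conditioned to be at most $x$. A change of variable gives $P(G_j\le tx)\ge t^\rho P(G_j\le x)$ for $0<t\le1$. So, conditionally,
$$\text{each other index lies in $T(\lambda)$ independently, with probability at most }1-N^{-2\rho}\le p. \tag{4}$$
Thus $\pi_T\le p^{|T|-1}$ for every nonempty $T$.

Let $I_T$ be the part of the integral $I_c$ over $\{T(\lambda)=T\}$. We will show that
$$E[I_T^\theta1_\Omega]\le C^{|T|}\pi_T^\theta. \tag{5}$$
The lemma follows from (5), because $x\mapsto x^\theta$ is subadditive and
$$\sum_{k\ge1}\binom Mk C^kp^{\theta(k-1)}\le CM(1+Cp^\theta)^M .$$

**Step 2: split the exponent.** Write $g=g_\lambda$. Since $Q(rg)\le0$ and $c\le(1-\theta)/8$, we have $\ell(\lambda)+cn\|g\|^2\le U(g)+V(g)+W(g)$, where
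$$\begin{aligned}U(g)&=\langle\xi,g\rangle-\tfrac{1+\theta}4|g|^2,\\ V(g)&=2cn\|g\|^2-\tfrac{1-\theta}8|g|^2,\\ W(g)&=\langle r,g\rangle-nQ(rg)-c|g|^2-cn\|g\|^2 .\end{aligned}$$
Let $S$ be the span of $f^*$ and the $f_j$ with $j\in T$, so that $\dim S\le|T|+1$. If $T(\lambda)=T$, then $g=v+h$, where $v\in S$, $h=\sum_{j\notin T}\lambda_jf_j$, and $\sum_{j\notin T}|\lambda_j|\le A/(nN)$.

*The noise term.* Let $P$ be the orthogonal projection of $\mathbb R^n$ onto the value vectors of $S$. On $\Omega$,
$$U(g)\le|P\xi||g|+|\xi||h|-\tfrac{1+\theta}4|g|^2\le\frac{|P\xi|^2}{1+\theta}+\frac{2\kappa A}N .$$

*The design term.* We have $Ee^{V(g)}\le1$. In LA this holds because $V\le0$. In CA, apply $e^{-x}\le1-x/(1+\kappa^2)$, valid for $0\le x\le\kappa^2$, to each $x=(1-\theta)g(X_i)^2/8$.

*The misspecification term.* Put $W_T=\sup_{v\in S}W(v)$ and $q=\theta/(1-\theta)$. We claim that
$$W(g)\le W_T+C,\qquad Ee^{qW_T}\le2^{(|T|+1)/2}. \tag{6}$$
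Both claims are trivial if $r=0$. Otherwise we are in CA, and the first follows from $\|h\|_\infty\le\kappa/n$ and $\|g\|_\infty,\|v\|_\infty\le2\kappa$.

For the second we symmetrize, as in [LRS]. Take an independent copy $(X_i')$ of the design and independent uniform signs $\varepsilon_i$. Apply Jensen's inequality, and then swap $X_i$ with $X_i'$ whenever $\varepsilon_i=-1$. This gives
$$Ee^{qW_T}\le E\exp\Big(q\sup_{v\in S}\sum_i\Big[\varepsilon_i\big((rv)(X_i)-(rv)(X_i')\big)-cv(X_i)^2-cv(X_i')^2\Big]\Big).$$
Given both samples, the vector $\zeta=(\varepsilon_ir(X_i),-\varepsilon_ir(X_i'))_{i\le n}/(\sqrt2\tau)\in\mathbb R^{2n}$ satisfies the hypothesis of (3). By completing the square, the supremum is $\tau^2|P'\zeta|^2/(2c)$, where $P'$ projects onto the value vectors of $S$ at the $2n$ points. Now (3) with $t=q\tau^2/c\le1/2$ proves (6).

**Step 3: combine.** On $\Omega$,
$$I_T\le Ce^{|P\xi|^2/(1+\theta)}\,e^{W_T}J_T,\qquad J_T=\int_{T(\lambda)=T}e^{V(g_\lambda)+2\kappa A/N}d\Pi .$$
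Under the prior, $A$ is independent of $T(\lambda)$. Fubini's theorem therefore gives $EJ_T\le\pi_T\int e^{2\kappa A/N}d\Pi\le2\pi_T$ for large $n$.

Neither $W_T$ nor $J_T$ involves $\xi$. Integrate over $\xi$ first, using (3) with $t=2\theta/(1+\theta)<1$, and then apply Hölder's inequality:
$$E[I_T^\theta1_\Omega]\le C^{|T|}\,(Ee^{qW_T})^{1-\theta}(EJ_T)^\theta .$$
Together with (6), this proves (5). ∎

Since $\Omega$ holds whp, Markov's inequality turns Lemma 4 into
$$\log I_c\le C(L+Mp^\theta)\quad\text{whp}. \tag{7}$$

### 2.3 Conclusion

**Parts (c) and (d).** Take $\theta=1/\gamma$. The hypothesis of Lemma 4 becomes $\tau\le\tau_0$, and $Mp^\theta\le(2\alpha L)^{1/\gamma}\le CL$. So $\log I_c\le CL$ whp. Lemma 3 with $\lambda^\circ=\lambda^*$ gives $\log Z\ge-C(sL+|\lambda^*|_1)$ whp. Apply (2).

**Part (b).** Take $\theta$ so small that Lemma 4 applies to all $\tau\le B$. Use (7) with $p\le1$, and Lemma 3 with $\lambda^\circ=\lambda^*$ and $k=M$.

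For the last two parts we use Maurey's sampling argument [P]. Let $k=\lceil\sqrt{n/L}\rceil$, so that $kL+n/k\le C\sqrt{nL}$. Average $k$ independent vectors, each equal to $|\lambda^*|_1\operatorname{sgn}(\lambda_j^*)e_j$ with probability $|\lambda_j^*|/|\lambda^*|_1$. By the bias–variance identity, some realization $\lambda^\circ$ satisfies
$$\|f_{\lambda^\circ}-f_0\|^2-\|f^*-f_0\|^2\le\kappa^2|\lambda^*|_1^2/k. \tag{8}$$
It lies in the parameter space, has at most $k$ nonzero entries, and has $|\lambda^\circ|_1=|\lambda^*|_1$. (If $\lambda^*=0$, take $\lambda^\circ=0$.) The quantity $|Y-f_{\lambda^\circ}|/\sqrt n$ is bounded in probability, so Lemma 3 gives
$$\log Z\ge\ell(\lambda^\circ)-C\sqrt{nL}\quad\text{whp}. \tag{9}$$

**Part (e).** As in (d), $\log I_c\le CL\le C\sqrt{nL}$ whp. Also $\langle\xi,g_{\lambda^\circ}\rangle\ge-\sqrt L\,|g_{\lambda^\circ}|$ whp, so (8) gives $\ell(\lambda^\circ)\ge-|g_{\lambda^\circ}|^2-L\ge-C\sqrt{nL}$. Apply (9) and (2).

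**Part (a).** On the simplex the log-likelihood is a convex combination of $M^2$ sums (cf. [JN]). Up to an additive constant, it equals
$$\sum_{j,l}\lambda_j\lambda_lH_{jl},\qquad H_{jl}=\langle Y,f_j\rangle-\tfrac12\langle f_j,f_l\rangle .$$
Hence $|\ell(\lambda)-E\ell(\lambda)|\le2\Delta$ for all $\lambda$, where $\Delta=\max_{j,l}|H_{jl}-EH_{jl}|$.

The $i$th summand of each $H_{jl}$ is bounded in absolute value by $K_i=\kappa|Y_i|+\kappa^2$, and $EK_i^2\le C$. Symmetrization with the sub-Gaussian maximal inequality, and the Efron–Stein inequality [BLM], give respectively
$$E\Delta\le2\sqrt{2\log(2M^2)\,nEK_1^2},\qquad\operatorname{Var}\Delta\le2nEK_1^2 .$$
So $\Delta\le C\sqrt{nL}$ whp. Finally,
$$E\ell(\lambda)=-\tfrac n2\big(\|f_\lambda-f_0\|^2-\|f^*-f_0\|^2\big)\le-\tfrac n2\|g_\lambda\|^2 .$$
Thus $\log I_{1/2}\le2\Delta$, and $\ell(\lambda^\circ)\ge-2\Delta-Cn/k$ by (8). Apply (9) and (2). This completes the proof of Theorem 1. ∎

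**Remark ($s=1$ in CA).** Suppose $\tau$ is at most a constant smaller than $\tau_0$. Then Lemma 4 applies with some $\theta>1/\gamma$. If $M\ge(\log n)^K$ for a large constant $K$, both $Mp^\theta$ and $M\rho L$ are bounded, and so $\log I_c\le C\log M$ whp. For $\lambda^*=e_j$, (4) gives $\pi_{\{j\}}\ge N^{-2\rho M}/M\ge1/(CM)$. On that part $|\lambda-e_j|_1\le2/n$, so $\ell\ge-C$ on $\Omega$. Hence (2) gives the printed rate $(\log M)/n$.

## 3. Proof of Theorem 2

This section is not needed for Theorem 1. We use the usual method for posterior lower bounds (see [C]). For a deterministic set $\mathcal B$, Fubini's theorem and Markov's inequality give
$$\Pi(\mathcal B\mid\text{data})=Z^{-1}\,O_P\Big(\int_{\mathcal B}Ee^{\ell}\,d\Pi\Big). \tag{10}$$
When $f_0=f^*$, the integral equals $\Pi(\mathcal B)$.

### (i) The logarithm is necessary

Let $\beta=\frac13\min\{\gamma-1,\frac12\}$, and choose $M_0\ge3$ so that $4\rho\le\beta/8$ for $M\ge M_0$. Set
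$$b=\tfrac14\sqrt{\beta L/n},\qquad d=\Big\lfloor\tfrac12\min\{s,\,M-1,\,1/b\}\Big\rfloor\ge1 .$$
Then $db\le1/2$ and $db^2\asymp\min\{sL/n,\sqrt{L/n}\}$.

Take orthonormal functions $u_1,w_1,\dots,u_d,w_d$. In CA let them be independent uniform signs. In LA they exist because $2d\le n$ for large $n$. Define
$$f_{2j-1}=u_j+db\,w_j,\qquad f_{2j}=-u_j+db\,w_j\qquad(j\le d),$$
and $f_j=0$ for $j>2d$. Let $\lambda^*$ be uniform on the first $2d$ indices, and let $f_0=f^*=b\sum_jw_j$. Then
$$\|g_\lambda\|^2=\sum_{j\le d}\Big[(\lambda_{2j-1}-\lambda_{2j})^2+b^2\big(d(\lambda_{2j-1}+\lambda_{2j})-1\big)^2\Big].$$

*Prior mass near $f^*$.* On $\mathcal B=\{\|g_\lambda\|^2\le db^2/8\}$, at least $d/2$ of the brackets are at most $b^2/4$. For each such $j$ we have $|\lambda_{2j-1}-\lambda_{2j}|\le b/2$ and $\lambda_{2j-1}+\lambda_{2j}\ge1/(2d)$. Therefore
$$|G_{2j-1}-G_{2j}|\le db\,(G_{2j-1}+G_{2j}).$$
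These last events are independent over $j$. The ratio $G_{2j}/(G_{2j-1}+G_{2j})$ is $\mathrm{Beta}(\rho,\rho)$, with density at most $C\rho$ on $[1/4,3/4]$. So for large $n$ each event has probability at most
$$C\rho\,db\le CM^{1-\gamma}\sqrt{L/n}\le\tfrac14N^{-2\beta}.$$
A union bound over sets of indices gives $\Pi(\mathcal B)\le2^d(N^{-2\beta}/4)^{d/2}=N^{-\beta d}$.

*Prior mass near zero.* Consider the event that $A\le1$ and $T(\lambda)$ avoids $\{1,\dots,2d\}$. By (4), its prior probability is at least
$$\frac{M-2d}{CM}N^{-4\rho d}\ge\frac{N^{-\beta d/8}}{C(2d+1)} .$$
On this event $|f_\lambda|\le1/\sqrt n$. Hence, on $\Omega$,
$$\ell(\lambda)\ge-\langle\xi,f^*\rangle-\tfrac12|f^*|^2-C .$$
The variable $|f^*|^2$ has mean $\beta dL/16\to\infty$. It is deterministic in LA. In CA its variance is at most its mean, because $\|f^*\|_\infty\le1/2$. Given the design, $\langle\xi,f^*\rangle$ is normal with mean zero and variance $|f^*|^2$. The last lower bound is therefore at least $-\beta dL/8$ whp.

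It follows that $Z\ge N^{-\beta d/2}$ whp, and (10) proves (i).

### (ii) Misspecification can destroy the sparse rate

The mechanism is overfitting, akin to that observed by Grünwald and van Ommen [GO].

Let $X=(x_0,x_1,\dots)$ consist of independent uniform signs. Take $M=n$, $f_j=x_j$ for $1\le j<M$, $f_M=0$, and $f_0=\tau x_0$. Then $f^*=0$ and $\lambda^*=e_M$. On $\mathcal B=\{\|f_\lambda\|^2\le n^{-2/3}\}$,
$$Ee^{\ell(\lambda)}=\prod_{j<M}\cosh(\tau\lambda_j)^n\le\exp(\tau^2n^{1/3}/2). \tag{11}$$

Put $k=\lfloor n^{1/3}\rfloor$ and $b=\sqrt{(\log n)/n}$. The sums $\langle x_0,x_j\rangle$, $1\le j<M$, are independent simple random walks of length $n$. By the normal approximation to binomial tails [F, §VII.6], each exceeds $nb$ with probability $n^{-1/2+o(1)}$. So whp at least $k$ of them do.

Let $\lambda^\circ$ put weight $b$ on each of the first $k$ such indices, and the remaining weight on $M$. By Hoeffding's inequality, whp $|\langle x_j,x_l\rangle|\le3nb$ for all distinct $j,l<M$. Since $kb\to0$, whp
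$$|f_{\lambda^\circ}|^2\le2k\log n,\qquad\langle r,f_{\lambda^\circ}\rangle\ge\tau k\log n .$$
The vector $\lambda^\circ$ does not depend on $\xi$, so $\ell(\lambda^\circ)\ge(\tau-2)k\log n$ whp.

Lemma 3 now gives $\log Z\ge(\tau-C)k\log n$ whp, with $C$ independent of the fixed number $\tau$. Choose $\tau=C+1$, and apply (10) and (11).

### (iii) The size of the coefficients matters

Take $M=n$, $f_0\equiv1$, $f_1\equiv n^{-2}$, and $f_j=0$ for $j>1$. Let $\lambda^*=n^2e_1$. The event $\|g_\lambda\|\le1/2$ forces $A\ge n^2/2$, which has prior probability at most $Ce^{-b_0n^2/4}$. Lemma 3 with $\lambda^\circ=0$ gives $\log Z\ge-Cn$ whp. Apply (10). ∎

## References

- [BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
- [BPY] A. Bhattacharya, D. Pati, Y. Yang. Bayesian fractional posteriors. *Ann. Statist.* 47 (2019). arXiv:1611.01125.
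- [C] I. Castillo. Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Stat.* 2 (2008).
- [F] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed. Wiley, 1968.
- [GGV] S. Ghosal, J. K. Ghosh, A. W. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28 (2000).
- [GO] P. Grünwald, T. van Ommen. Inconsistency of Bayesian inference for misspecified linear models, and a proposal for repairing it. *Bayesian Anal.* 12 (2017). arXiv:1412.3730.
- [GVZ] C. Gao, A. W. van der Vaart, H. H. Zhou. A general framework for Bayes structured linear models. *Ann. Statist.* 48 (2020). arXiv:1506.02174.
- [HKZ] D. Hsu, S. Kakade, T. Zhang. A tail inequality for quadratic forms of subgaussian random vectors. *Electron. Commun. Probab.* 17 (2012).
- [J] W. Jiang. Some simple formulas for posterior convergence rates. arXiv:1411.2907, 2014.
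- [JN] A. Juditsky, A. Nemirovski. Functional aggregation for nonparametric regression. *Ann. Statist.* 28 (2000).
- [KV] B. J. K. Kleijn, A. W. van der Vaart. Misspecification in infinite-dimensional Bayesian statistics. *Ann. Statist.* 34 (2006).
- [LRS] T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
- [P] G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'analyse fonctionnelle*, 1980–81.
- [T] A. B. Tsybakov. Optimal rates of aggregation. *COLT*, 2003.
- [W] S. G. Walker. New approaches to Bayesian consistency. *Ann. Statist.* 32 (2004).
- [WLP] S. G. Walker, A. Lijoi, I. Prünster. On rates of convergence for posterior distributions in infinite-dimensional models. *Ann. Statist.* 35 (2007).
- [YD] Y. Yang, D. B. Dunson. Minimax optimal Bayesian aggregation. arXiv:1403.1345, 2014.
- [Z] T. Zhang. From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34 (2006).
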